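\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{Thrm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Corol}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Vpot}{V_{\mathrm{pot}}}
\newcommand{\Vsol}{V_{\mathrm{sol}}}
\newcommand{\Ah}{A^{\mathrm{hom}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wtwo}{\overset{2}{\rightharpoonup}}
\newcommand{\stwo}{\overset{2}{\rightarrow}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
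\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\sc A short proof of the homogenisation theorem for thin periodic
frameworks with high-contrast inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cherednichenko and Evans on the
two-scale limit of a plane elastic composite formed by an $\ep$-periodic framework of stiff
rods, of thickness of order $\ep^2$, and a soft filling. The original proof rests on the
theory of thin networks due to Zhikov and Pastukhova. We replace that theory by one
observation: after mollification over the thickness of the rods, the displacement has
$L^2$-bounded second derivatives in the cell variable along the whole of each mid-line,
up to the nodes. The junction conditions are then inherited from smooth functions, and the
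limit equation follows from three explicit choices of test function. The proof also covers
frameworks whose homogenised tensor is degenerate.
\end{abstract}

\section*{Introduction}

Two-scale convergence \cite{Ng,Al} records the oscillations of a bounded sequence in a
second, periodic, variable. It is well suited to composites with a soft component, in which
oscillations of order one survive in the limit \cite{ADH,Zh00}. Its version for periodic
measures \cite{Zh00,BF,Zh02} applies also to {\sl thin frameworks}, that is, periodic systems
of rods whose thickness is small compared to the period $\ep$.

For elastic frameworks the limit depends on how the thickness compares with $\ep^2$, as was
found in \cite{Zh02}. In the critical case, when the two are of the same order, the bending
energy of the rods contributes to the limit. This case was solved in \cite{ZP03}, and media
reinforced by thin networks were studied by related methods in \cite{Pa}. A different approach
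decomposes the displacement of each rod into a rigid motion of the cross-section and a
remainder, and modifies the decomposition so that it is rigid on each junction \cite{Gr}. In
\cite{GKOS,GKO} it is combined with periodic unfolding to homogenise three-dimensional
frameworks without filling.

Cherednichenko and Evans \cite{CE} filled a framework of critical thickness with a material
whose moduli are of order $\ep^2$. Their main result \cite[Theorem 3.1]{CE} gives a limit
problem that couples the macroscopic displacement, the bending of the rods and the deformation
of the inclusions. Their proof, the only one we know, draws heavily on earlier work. It takes
the structure of the limit displacement and strain from
\cite[Theorems 12.2, 12.3, Lemma 9.6]{Zh02}. It takes the conditions at the nodes, the limit
of the bending moment, and a family of thickness-dependent test functions from \cite{ZP03}.
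Further arguments then treat the inclusions and join them to the rods.

Here we prove the theorem without any of these ingredients. Korn's first inequality in the
whole domain deals at once with the inclusions and with their contact with the rods. On the
framework we mollify the displacement over discs that just fit into the rods. In the cell
variable these discs have radius $h\sim\ep$, and the strain in the rods is of order $\ep$.
Second derivatives of a vector field are combinations of first derivatives of its strain, so
on the mid-lines the mollified field has second derivatives of order $\ep/h\sim1$. This
estimate makes no distinction between nodes and other points. Hence no Korn inequality on
rods, junctions or frameworks is needed, and no decomposition of the displacement. The same
mollified field identifies the macroscopic strain. Finally, we show that the limit stress is
uniaxial {\sl before} deriving the limit equation, and so can derive that equation with cell
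functions that do not depend on the thickness.

We quote only textbook facts about Hilbert and Sobolev spaces, but several devices are
borrowed. Unfolding is due to \cite{ADH,CDG}; a second unfolding operator, which also
stretches the cross-section, appears in \cite{GKOS}. Convolution is a known way of passing
between singular and thickened measures, see \cite{Zh02,CJLP}. Bounding the second
derivatives of a regularised field by the strain is a step in the proof of Korn's inequality
in \cite{KO}. The derivation of the affine profile of the axial strain is classical in plate
theory \cite{Ci}, and test fields that are rigid near the nodes are used in \cite{ZP03}. The
mean stress is identified as in the method of oscillating test functions \cite{MT}. The final
duality argument is that of \cite{Zh00,CE}. Our contribution is the use of the mollified
displacement at the nodes, and the short route to the theorem that it opens.

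Section \ref{setting} sets up the problem. Section \ref{limits} describes the limits of
sequences of bounded energy; its central statement is Theorem \ref{structure}. In
Section \ref{homog} we write down the limit problem, prove a density lemma, and deduce the
homogenisation theorem. The spectral questions of \cite[Section 4]{CE} are not considered.

\section{Setting of the problem and main result}\label{setting}

Let $Q=[0,1)^2$; ``periodic'' always means $\Z^2$-periodic. The network $F\subset\R^2$ is a
periodic union of closed segments, called {\sl links}, which are finite in number modulo
$\Z^2$ and meet only at their end-points. A point shared by several links is a {\sl node}, and
at each node two of the links are assumed to be non-parallel. Each link $I$ carries a
positively oriented orthonormal pair $\tau,\nu$, the same for all its translates, and
coordinates $y=O+s\tau+t\nu$ in which $I=\{0\le s\le|I|,\ t=0\}$. A prime denotes
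$\partial_s$, and the subscripts $\tau,\nu$ denote components in this basis. We write
$a\odot b$ for the symmetrised tensor product and $e(v)$ for the symmetric gradient of $v$.

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, and let
$F^h=\{y:\dist(y,F)<h\}$, where
\[
h=h(\ep),\qquad h/\ep\to\theta>0\quad\text{as }\ep\to0 .
\]
The stiff component is $\Omega_1^\ep=\Omega\cap\ep F^h$, and the soft component is
$\Omega_0^\ep=\Omega\setminus\ep F^h$. As in \cite{CE}, we use the measures
\[
\lambda(X)=\frac{\mathcal{H}^1(X\cap F)}{\mathcal{H}^1(Q\cap F)},\qquad
\lambda_\ep(X)=\frac{|X\cap\ep F^h|}{|Q\cap F^h|},\qquad
\mu=\frac{m+\lambda}{2},\qquad \mu_\ep=\frac{m+\lambda_\ep}{2},
\]
where $m=|\cdot|$ is the Lebesgue measure and $\mathcal{H}^1$ is length. The inner products
in $L^2(\Omega,\mu_\ep)$ and $L^2(\Omega\times Q,m\times\mu)$ are denoted by
$(\cdot,\cdot)_\ep$ and $(\cdot,\cdot)$. Spaces of scalar, vector and matrix functions are
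denoted alike, and functions of $x\in\Omega$ are extended by zero to $\R^2$. Constants $C$ do
not depend on $\ep$, which is always small.

Let $A_0,A_1$ be constant elasticity tensors, {\it i.e.} symmetric positive definite operators
on symmetric $2\times2$ matrices. For $f_\ep\in L^2(\Omega,\mu_\ep)$, let
$u_\ep\in H_0^1(\Omega)$ be the unique solution of
\begin{equation}\label{prob}
\int_{\Omega_1^\ep}A_1e(u_\ep):e(\phi)\dd\mu_\ep
+\ep^2\int_{\Omega_0^\ep}A_0e(u_\ep):e(\phi)\dd\mu_\ep
+(u_\ep,\phi)_\ep=(f_\ep,\phi)_\ep\qquad\forall\phi\in H^1_0(\Omega).
\end{equation}
Denote the sum of the two integrals by $\mathfrak a_\ep(u_\ep,\phi)$. Since
$m=|Q\cap F^h|\,\lambda_\ep$ on the rods, we have
\begin{equation}\label{form}
\mathfrak a_\ep(v,\phi)=\frac12\int_\Omega A_1^\ep e(v):e(\phi)\dd\lambda_\ep
+\frac{\ep^2}{2}\int_\Omega A_0e(v):e(\phi)\dd x,
\end{equation}
where $A_1^\ep:=A_1+|Q\cap F^h|(A_1-\ep^2A_0)\to A_1$.

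The main result, Theorem \ref{main}, says that weak or strong two-scale convergence of
$f_\ep$ implies convergence of $u_\ep$ in the same sense. The limit has the form
$u_0(x)+U(x,y)$, where $U(x,\cdot)$ is periodic and moves each link only in the normal
direction, and it solves the problem (\ref{hom}). The one further hypothesis on $F$ is the
standing assumption of \cite{CE}, recalled as (R) in Section \ref{rigid}.

\section{Two-scale limits of solution sequences}\label{limits}

\subsection{Two-scale convergence and unfolding}

\begin{Def}
Let $g_\ep$ be bounded in $L^2(\Omega,\mu_\ep)$ and $g\in L^2(\Omega\times Q,m\times\mu)$. We
write $g_\ep\wtwo g$ if $(g_\ep,\Phi(\cdot,\cdot/\ep))_\ep\to(g,\Phi)$ for all continuous
$\Phi(x,y)$ on $\R^2\times\R^2$ that are compactly supported in $x$ and periodic in
$y$.\footnote{This is the usual notion, see \cite{Zh02}. The test class is printed in
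\cite{CE} as $L^2(\Omega,C_\per(Q))$, but some regularity in $x$ has to be understood.
Otherwise a non-zero constant would not converge to itself: test it with the indicator of
$\bigcup_k\Omega_1^{\ep_k}$, where $\ep_k\to0$ are chosen so that this set has small area.}
We write $g_\ep\stwo g$ if, in addition, $(g_\ep,v_\ep)_\ep\to(g,v)$ whenever $v_\ep\wtwo v$.
\end{Def}

Choose one link from each class modulo $\Z^2$, and call their union $F_\#$. We equip
$S=F_\#\times(-1,1)$ with the probability measure $\frac12\dd\lambda(y)\dd z$ and denote the
integral over $S$ by $\av{\cdot}$. For a periodic function of $y$ alone,
$\av{g}=\int_Qg\dd\lambda$. For a function $g$ on $\R^2$ and $x\in\R^2$, put
\[
(Tg)(x,y)=g\bigl(\ep\lfloor x/\ep\rfloor+\ep y\bigr),\quad y\in\R^2;\qquad
(Rg)(x,y,z)=(Tg)(x,y+hz\nu),\quad(y,z)\in S,
\]
where the integer part is taken componentwise. Both operators depend on $\ep$ and preserve
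products, and $\nabla_yTg=\ep T\nabla g$. If $\Phi$ is a test function as above, the images of
$\Phi(\cdot,\cdot/\ep)$ under $T$ and $R$ converge to $\Phi(x,y)$ uniformly and in $L^2$, on
$\R^2\times Q$ and $\R^2\times S$ respectively.

\begin{Lem}\label{unf}
For $g\in L^2(\Omega)$ one has $\int_{\R^2}\int_QTg\dd y\dd x=\int_\Omega g\dd x$ and
\[
\|Rg\|_{L^2(\R^2\times S)}\le C\|g\|_{L^2(\Omega,\lambda_\ep)},\qquad
\biggl|\int_\Omega g\dd\lambda_\ep-\int_{\R^2}\av{Rg}\dd x\biggr|
\le C\sqrt h\,\|g\|_{L^2(\Omega,\lambda_\ep)}.
\]
\end{Lem}

\begin{proof}
The equality is a change of variables in each cell. In the same way,
\[
\int_{\R^2}\av{Rg}\dd x=\int_\Omega\kappa(x/\ep)\,g(x)\dd\lambda_\ep,\qquad
\kappa(y)=\frac{|Q\cap F^h|}{2h\,\mathcal{H}^1(Q\cap F)}\,N(y),
\]
where $N(y)$ counts the rectangles $\{0<s<|I|,\ |t|<h\}$ that contain $y$. The function $N$ is
bounded, and it equals $1$ on $F^h$ outside discs of radius $Ch$ about the end-points of the
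links. Hence $\kappa$ is bounded, and $\kappa=1+O(h)$ on all but a fraction $O(h)$ of $F^h$.
The first bound follows by applying the formula to $|g|^2$, and the second by the
Cauchy--Schwarz inequality.
\end{proof}

\subsection{Compactness of solutions}

Suppose that $f_\ep$ is bounded in $L^2(\Omega,\mu_\ep)$. Take $\phi=u_\ep$ in (\ref{prob}),
and use (\ref{form}) and Korn's first inequality
$\|\nabla v\|_{L^2(\Omega)}^2\le2\|e(v)\|_{L^2(\Omega)}^2$, $v\in H^1_0(\Omega)$. This gives
\begin{equation}\label{bounds}
\|u_\ep\|_{L^2(\Omega,\mu_\ep)}+\ep\|\nabla u_\ep\|_{L^2(\Omega)}
+\|e(u_\ep)\|_{L^2(\Omega,\lambda_\ep)}\le C .
\end{equation}
Nothing else about $u_\ep$ is used in this section. We regard a function in
$L^2(\Omega,H^1_\per(Q))$ as an element of $L^2(\Omega\times Q,m\times\mu)$, whose values on
$F$ are given by its trace.

\begin{Prop}\label{compact}
There are $u\in L^2(\Omega,H^1_\per(Q))$ and $E\in L^2(\Omega\times S)$ such that, along a
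subsequence,
\begin{gather}
Tu_\ep\wto u\quad\text{in }L^2(\R^2,H^1(D))\text{ for every disc }D,\label{bulk}\\
Ru_\ep\wto u|_F,\qquad Re(u_\ep)\wto E\qquad\text{in }L^2(\R^2\times S),\label{rod}
\end{gather}
and $u_\ep\wtwo u$.
\end{Prop}

\begin{proof}
By (\ref{bounds}) and Lemma \ref{unf}, the sequences $Tu_\ep$ and $Re(u_\ep)$ are bounded in
the spaces indicated, so they have weak limits $u$ and $E$ along a subsequence. These limits
vanish for $x\notin\overline\Omega$. The function $u$ is periodic in $y$, because
$Tu_\ep(x,y+n)=Tu_\ep(x+\ep n,y)$ for $n\in\Z^2$. By (\ref{bulk}), the traces of $Tu_\ep$ on
each link converge weakly to that of $u$. Integrating $\partial_tTu_\ep$ across the rods, we
get
\[
\bigl\|Ru_\ep-Tu_\ep|_F\bigr\|_{L^2(\R^2\times S)}
\le C\sqrt h\,\ep\|\nabla u_\ep\|_{L^2(\Omega)}\to0,
\]
which completes (\ref{rod}). Lemma \ref{unf} with $g=u_\ep\cdot\Phi(\cdot,\cdot/\ep)$ now
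gives $u_\ep\wtwo u$.
\end{proof}

\subsection{Rigid displacements and solenoidal matrices}\label{rigid}

A field $v\in L^2_\per(Q,\lambda)$ is a {\sl periodic rigid displacement} if there are
$v_k\in C^\infty_\per(Q)$ such that $v_k\to v$ and $e(v_k)\to0$ in $L^2(Q,\lambda)$. A field
$\chi$ on $F$ is {\sl transverse} if $\chi_\tau=0$ on every link. Following
\cite[Section 2.3]{CE}, we assume:
\begin{itemize}
\item[(R)] every periodic rigid displacement can be written in exactly one way as $c+\chi$,
where $c\in\R^2$ and $\chi$ is transverse.
\end{itemize}

\begin{Def}\label{defM}
Let $\M$ be the space of $U\in H^1_\per(Q)$ such that
\begin{itemize}
\item[(M1)] on each link $I$ the trace of $U$ belongs to $H^2(I)$, and $U_\tau'=0$;
\item[(M2)] at each node the values of $U$ and of $U_\nu'$ are the same for all adjacent links.
\end{itemize}
It is a Hilbert space with the squared norm
$\|U\|^2_{H^1(Q)}+\sum_{I\subset F_\#}\|U\|^2_{H^2(I)}$. Let $\M_0$ be the closed subspace of
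fields whose trace on $F$ is transverse.
\end{Def}

At a node, the trace of $U\in\M_0$ is orthogonal to two non-parallel vectors and so vanishes.
Thus $\M_0$ consists exactly of the fields in $H^1_\per(Q)$ whose trace is transverse and
satisfies the conditions (C1)--(C3) of \cite[Section 2.3]{CE}.

Let $\Vpot$ be the closure of $\{e(\psi):\psi\in C^\infty_\per(Q)\}$ in the space of symmetric
matrix fields of class $L^2_\per(Q,\lambda)$. Its orthogonal complement $\Vsol$ is the space of
{\sl solenoidal} matrices. Take $\psi=t\,\zeta(s,t)$, extended periodically, where $\zeta$ is a
smooth vector field supported near an interior point of a link. Then $e(\psi)=\zeta\odot\nu$ on
that link, and it follows that
\begin{equation}\label{axial}
B\nu=0,\quad\text{that is,}\quad B=B_{\tau\tau}\,\tau\odot\tau,\qquad\forall B\in\Vsol .
\end{equation}
The homogenised tensor is the symmetric operator on symmetric matrices given by
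\begin{equation}\label{Ahom}
\Ah\xi:\xi=\min_{p\in\Vpot}\av{A_1(\xi+p):(\xi+p)} .
\end{equation}
The minimiser $p_\xi$ is linear in $\xi$. The Euler--Lagrange equation and polarisation give
\begin{equation}\label{cell}
B_\xi:=A_1(\xi+p_\xi)\in\Vsol,\qquad\av{B_\xi}=\Ah\xi .
\end{equation}

\subsection{The limit on the stiff component}

We use the following identities, valid for any vector field $v$ in the sense of distributions:
\begin{gather}
\partial_j\partial_kv_i=\partial_je(v)_{ik}+\partial_ke(v)_{ij}-\partial_ie(v)_{jk},
\quad\text{in particular}\quad
v_\nu''=2\partial_se(v)_{\tau\nu}-\partial_te(v)_{\tau\tau},\label{second}\\
v_\tau'=e(v)_{\tau\tau},\qquad v_\nu'=e(v)_{\tau\nu}+\tfrac12\curl v .\label{first}
\end{gather}
Here $\curl v=\partial_1v_2-\partial_2v_1$ does not depend on the choice of link.

\begin{Thrm}\label{structure}
The limits $u$ and $E$ of Proposition \ref{compact} have the following properties:
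\begin{itemize}
\item[\rm(a)] $u\in L^2(\Omega,\M)$;
\item[\rm(b)] $E_{\tau\tau}(x,y,z)=a(x,y)-\theta z\,u_\nu''(x,y)$, where $a$ is the mean of
$E_{\tau\tau}$ over $z$;
\item[\rm(c)] for every $B\in\Vsol$, one has $\av{B:E}=\dive\av{Bu}$ in the sense of
distributions on $\R^2$.
\end{itemize}
\end{Thrm}

\begin{proof}
(a) Fix a smooth radial function $\rho$ with integral $1$, supported in the unit disc, and
write $\rho_\delta=\delta^{-2}\rho(\cdot/\delta)$. Put
\[
v_\ep=\rho_{\ep h}*u_\ep,\qquad V_\ep=Tv_\ep=\rho_h*_yTu_\ep .
\]
The fields $V_\ep$ are smooth in $y$. They converge to $u$ in the sense (\ref{bulk}), so their
traces on each link $I$ converge weakly to $u$ in $L^2(\R^2\times I)$. Since
$e_y(V_\ep)=\ep\,\rho_h*_yTe(u_\ep)$, the Cauchy--Schwarz inequality gives
\[
\bigl(|e_y(V_\ep)|^2+h^2|\nabla_ye_y(V_\ep)|^2\bigr)(x,y)
\le\frac{C\ep^2}{h^2}\int_{|\tilde y-y|<h}|Te(u_\ep)(x,\tilde y)|^2\dd\tilde y .
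\]
Integrate this over $x\in\R^2$ and $y\in I$. All the points $\tilde y$ involved lie in $F^h$,
and each of them occurs for a set of $y\in I$ of length at most $2h$. Hence, by (\ref{bounds}),
\begin{equation}\label{key}
\|e_y(V_\ep)\|^2_{L^2(\R^2\times I)}+h^2\|\nabla_ye_y(V_\ep)\|^2_{L^2(\R^2\times I)}
\le\frac{C\ep^2}{h}\int_{\Omega_1^\ep}|e(u_\ep)|^2\dd x\le C\ep^2 .
\end{equation}
As $\ep/h$ is bounded, $\nabla_ye_y(V_\ep)$ is bounded in $L^2(\R^2\times I)$, and by
(\ref{second}) so is $V_\ep''$. Therefore
\[
V_\ep\wto u\quad\text{in }L^2(\R^2,H^2(I)),\qquad
e_y(V_\ep)\wto0\quad\text{in }L^2(\R^2,H^1(I)).
\]
Together with (\ref{first}), this gives (M1). It also shows that, at an end-point $O$ of $I$,
the values of $u$ and $u_\nu'$ taken along $I$ are the weak limits in $L^2(\R^2)$ of
$V_\ep(\cdot,O)$ and $\frac12\curl_yV_\ep(\cdot,O)$. These two sequences do not depend on $I$,
which proves (M2).

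(b) Apply (\ref{second}) to $Tu_\ep$ near a link and substitute $t=hz$:
\[
(Ru_\ep)_\nu''=2\ep\,\partial_s\bigl(Re(u_\ep)\bigr)_{\tau\nu}
-\frac\ep h\,\partial_z\bigl(Re(u_\ep)\bigr)_{\tau\tau} .
\]
By (\ref{rod}), the limit in the sense of distributions is
$u_\nu''=-\theta^{-1}\partial_zE_{\tau\tau}$.

(c) If $y\in I\subset F_\#$ is at distance more than $h$ from the ends of $I$, then
\[
Te(v_\ep)(x,y)=\iint\rho(r,z)\,Re(u_\ep)(x,y+hr\tau,z)\dd r\dd z .
\]
By (\ref{key}), $Te(v_\ep)$ is bounded in $L^2(\R^2\times I)$. Testing the formula with smooth
compactly supported functions shows that its weak limit is $\iint\rho(r,z)E(x,y,z)\dd r\dd z$.
The $\tau\tau$-entry of this limit is $a$, by (b) and because $\rho$ is even.

Now let $\varphi\in C_0^\infty(\R^2)$ be scalar. The field
$\int_{\R^2}T(\varphi v_\ep)(x,y)\dd x=\ep^2\sum_{n\in\Z^2}(\varphi v_\ep)(\ep n+\ep y)$ is
smooth and periodic in $y$, so its strain is orthogonal to $B$. By (\ref{axial}), this reads
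\[
\int_{\R^2}\bigl\langle T\varphi\,B_{\tau\tau}\bigl(Te(v_\ep)\bigr)_{\tau\tau}
+BV_\ep\cdot T\nabla\varphi\bigr\rangle\dd x=0 .
\]
In the limit,
$\int_{\R^2}\bigl(\varphi\av{B_{\tau\tau}a}+\av{Bu}\cdot\nabla\varphi\bigr)\dd x=0$. It remains
to note that $\av{B_{\tau\tau}a}=\av{B:E}$.
\end{proof}

\section{Homogenisation theorem}\label{homog}

\subsection{The homogenised problem}

Let $W$ be the space of vector fields $u_0\in L^2(\R^2)$ that vanish outside $\Omega$ and for
which the distribution $\Ah e(u_0)$, or equivalently $(\Ah)^{1/2}e(u_0)$, belongs to
$L^2(\R^2)$. We give $W$ the graph norm. For $u_0,\phi_0\in W$, the product
$\Ah e(u_0):e(\phi_0)$ means $(\Ah)^{1/2}e(u_0):(\Ah)^{1/2}e(\phi_0)$.

The set $C_0^\infty(\Omega)$ is dense in $W$. Indeed, multiplication by smooth functions
preserves $W$, so we may localise by a partition of unity. As $\Omega$ is Lipschitz, an
arbitrarily small translation moves the support of each piece into $\Omega$, and we then
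mollify. Both operations commute with $\Ah e(\cdot)$. In particular, by Korn's first
inequality, {\sl $W=H_0^1(\Omega)$ if $\Ah$ is positive definite}.

\begin{Def}
The energy space is $V=W\oplus L^2(\Omega,\M_0)$. For $u=u_0+U$ and $\phi=\phi_0+\Phi$ in $V$,
set
\begin{multline*}
\mathfrak a(u,\phi)=\frac12\int_\Omega\Ah e(u_0):e(\phi_0)\dd x
+\frac{\theta^2}{6}\int_\Omega\int_QK_1U_\nu''\Phi_\nu''\dd\lambda\dd x\\
+\frac12\int_\Omega\int_QA_0e_y(U):e_y(\Phi)\dd y\dd x,
\end{multline*}
where $K_1=\bigl(A_1^{-1}(\tau\odot\tau):(\tau\odot\tau)\bigr)^{-1}$ on each link. Given
$f\in L^2(\Omega\times Q,m\times\mu)$, the {\sl homogenised problem} is to find $u\in V$ such
that
\begin{equation}\label{hom}
\mathfrak a(u,\phi)+(u,\phi)=(f,\phi)\qquad\forall\phi\in V .
\end{equation}
\end{Def}

The form $\mathfrak a$ is symmetric, non-negative and continuous on $V$, and so (\ref{hom})
has at most one solution. For positive definite $\Ah$ this is exactly the problem of
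\cite[Section 3.1]{CE}. The degenerate case is discussed in Remark \ref{degenerate}.

\subsection{Density lemma}

Let $\G=\{G\in C^\infty_\per(Q):e(G)=0\text{ on }F\}$. By (\ref{first}), $\G\subset\M$.

\begin{Lem}\label{dense}
The space $\G$ is dense in $\M$.
\end{Lem}

\begin{proof}
Suppose first that $U\in\M$ has zero trace on $F$. By a periodic partition of unity, we may
assume that, modulo $\Z^2$, it is supported in a small disc that either misses $F$ or is cut by
$F$ into sectors. Having zero trace, $U$ belongs to $H_0^1$ of each of the resulting pieces.
(The slit disc at a free end of a link is reduced to a half-disc by halving the polar angle.)
Thus $U$ is a limit, in $H^1(Q)$ and hence in $\M$, of smooth periodic fields that vanish near
$F$. Such fields belong to $\G$.

Now let $U\in\M$ be arbitrary. On a link $I$ we have $U=c_I\tau+w(s)\nu$, with $c_I$ constant
and $w\in H^2(I)$. Since $C_0^\infty$ is dense in $H_0^2$, there are smooth $w_k\to w$ in
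$H^2(I)$ that coincide near each end of $I$ with the first-order Taylor polynomial of $w$ at
that end. Near $I$, put
\[
G_k=\bigl(c_I-t\,w_k'(s)\bigr)\tau+w_k(s)\,\nu,\qquad\text{so that}\qquad
e(G_k)=-t\,w_k''(s)\,\tau\odot\tau .
\]
Near an end-point $O$ this field is the rigid motion $U(O)+U_\nu'(O)J(y-O)$, where $J$ is the
rotation through $\pi/2$. By (M2), the motion is the same for all links at $O$. The formulae
therefore define one smooth periodic field in a neighbourhood of $F$. After multiplying it by a
periodic cut-off equal to $1$ near $F$, we have $G_k\in\G$.

To correct the trace, let $d(s)=\min(s,|I|-s)$, and fix $\delta>0$ so small that the rhombi
$\{|t|<\delta d(s)\}$ of different links are disjoint. Put
\[
L_k=(w-w_k)(s)\Bigl(1-\frac{|t|}{\delta d(s)}\Bigr)\nu\quad\text{in each rhombus},\qquad
L_k=0\quad\text{elsewhere}.
\]
Since $|w-w_k|\le d(s)\max|w'-w_k'|$, this field is Lipschitz, with
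$|L_k|+|\nabla L_k|\le C\max|w'-w_k'|\to0$. Its trace on $F$ is that of $U-G_k$. Hence
$L_k\to0$ in $\M$, while $U-G_k-L_k$ lies in the closure of $\G$ by the first paragraph.
\end{proof}

\begin{Corol}\label{split}
One has $\M=\R^2\oplus\M_0$, with continuous projections, and $\G\cap\M_0$ is dense in $\M_0$.
\end{Corol}

\begin{proof}
By Lemma \ref{dense}, the trace of each element of $\M$ is a periodic rigid displacement, so
(R) gives the decomposition. The projections are continuous because both summands are closed.
They preserve $\G$, since $\G$ contains the constants.
\end{proof}

\subsection{Convergence of solutions}

\begin{Thrm}[{\it cf.} {\cite[Theorem 3.1]{CE}}]\label{main}
Assume {\rm(R)}, let $h/\ep\to\theta>0$, and let $u_\ep$ solve {\rm(\ref{prob})}. If
$f_\ep\wtwo f$, then $u_\ep\wtwo u$, where $u\in V$ is the unique solution of
{\rm(\ref{hom})}. If $f_\ep\stwo f$, then $u_\ep\stwo u$ and the elastic energies converge:
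$\mathfrak a_\ep(u_\ep,u_\ep)\to\mathfrak a(u,u)$.
\end{Thrm}

\begin{proof}
Let $f_\ep\wtwo f$. By uniqueness, it is enough to show that every limit $u$ given by
Proposition \ref{compact} belongs to $V$ and satisfies (\ref{hom}). By
Theorem \ref{structure}(a) and Corollary \ref{split}, $u=u_0+U$ with $u_0\in L^2(\Omega)$ and
$U\in L^2(\Omega,\M_0)$. Let $\Sigma=A_1E$ be the limit stress.

We test (\ref{prob}) with $\phi_\ep(x)=\varphi(x)G_\ep(x/\ep)$. Here
$\varphi\in C_0^\infty(\Omega)$ is scalar, and $G_\ep\in C^\infty_\per(Q)$ are any fields such
that
\[
G_\ep\to G\ \text{ in }C^1,\qquad |e(G_\ep)|\le C\ep\ \text{ on }F^h,\qquad
\ep^{-1}e(G_\ep)(y+hz\nu)\to\Gamma(y,z)\ \text{ uniformly on }S .
\]
The strain $e(\phi_\ep)=\ep^{-1}\varphi\,e(G_\ep)(\cdot/\ep)+G_\ep(\cdot/\ep)\odot\nabla\varphi$
is then uniformly bounded on the rods. Moreover,
$Re(\phi_\ep)\to\varphi\Gamma+G\odot\nabla\varphi$ in $L^2(\R^2\times S)$ and
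$\ep Te(\phi_\ep)\to\varphi\,e(G)$ in $L^2(\R^2\times Q)$. We unfold (\ref{form}) by
Lemma \ref{unf} and pass to the limit by Proposition \ref{compact}:
\begin{equation}\label{master}
\frac12\int_\Omega\av{\Sigma:(\varphi\Gamma+G\odot\nabla\varphi)}\dd x
+\frac12\int_\Omega\int_Q\varphi\,A_0e_y(U):e(G)\dd y\dd x=(f-u,\varphi G).
\end{equation}
We now make three choices of $G_\ep$.

\smallskip
{\it Step 1: the stress is uniaxial.} Fix a link $I\subset F_\#$ and a vector field
$\psi\in C_0^\infty\bigl((0,|I|)\times\R\bigr)$. Let $G_\ep=\ep h\,\psi(s,t/h)$, extended
periodically; for small $h$ its support meets only the rods around $I$ and its translates. Then
$G=0$, while $\Gamma=\partial_z\psi(s,z)\odot\nu$ over $I$ and $\Gamma=0$ over the other links.
The restriction of $\partial_z\psi$ to $|z|<1$ can be any test function on
$(0,|I|)\times(-1,1)$, so (\ref{master}) gives $\Sigma\nu=0$. Hence
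$\Sigma=\Sigma_{\tau\tau}\,\tau\odot\tau$, and $E=A_1^{-1}\Sigma$ yields
$E_{\tau\tau}=\Sigma_{\tau\tau}/K_1$. By Theorem \ref{structure}(b),
\begin{equation}\label{stress}
\Sigma=K_1\bigl(a-\theta z\,U_\nu''\bigr)\,\tau\odot\tau .
\end{equation}

\smallskip
{\it Step 2: the mean stress.} Let $G_\ep=\ep\psi$ with $\psi\in C^\infty_\per(Q)$, so that
$G=0$ and $\Gamma=e(\psi)$. By (\ref{master}) and density, $\av{\Sigma:p}=0$ a.e.\ for each
$p\in\Vpot$. Take $p=p_\xi$ and use Theorem \ref{structure}(c). Since $B_\xi U=0$ on $F$ by
(\ref{axial}), we obtain from (\ref{cell})
\[
\xi:\av{\Sigma}=\av{(\xi+p_\xi):A_1E}=\av{B_\xi:E}=\dive\bigl(\av{B_\xi}u_0\bigr)
=\xi:\Ah e(u_0)
\]
in the sense of distributions on the whole plane. Thus
\begin{equation}\label{mean}
\Ah e(u_0)=\av{\Sigma}\in L^2(\R^2).
\end{equation}
In particular, $u_0\in W$ and $u\in V$.

\smallskip
{\it Step 3: the equation.} Let $G_\ep=G=c+\Psi$, with $c\in\R^2$ and $\Psi\in\G\cap\M_0$. As
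$e(G)=0$ on $F$, Taylor's formula shows that this choice is admissible, with
$\Gamma=\theta z\,\partial_te(G)$. By (\ref{second}), $\Gamma_{\tau\tau}=-\theta z\,\Psi_\nu''$.
The means of $z$ and $z^2$ over $(-1,1)$ are $0$ and $1/3$, and $\Sigma\Psi=0$. Therefore
(\ref{stress}) and (\ref{mean}) give
\[
\av{\Sigma:\Gamma}=\frac{\theta^2}{3}\int_QK_1U_\nu''\Psi_\nu''\dd\lambda,\qquad
\av{\Sigma:(G\odot\nabla\varphi)}=\Ah e(u_0):e(\varphi c).
\]
So (\ref{master}) is the identity (\ref{hom}) for $\phi=\varphi c+\varphi\Psi$. Such functions
span a dense subspace of $V$, by Corollary \ref{split} and the density of $C_0^\infty(\Omega)$
in $W$. This proves the first assertion.

\smallskip
{\it Step 4: strong convergence.} Let $f_\ep\stwo f$. Given $g_\ep\wtwo g$, let $w_\ep$ and $w$
solve (\ref{prob}) and (\ref{hom}) with the right-hand sides $g_\ep$ and $g$. By the first
assertion, $w_\ep\wtwo w$. The symmetry of the forms gives
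\[
(u_\ep,g_\ep)_\ep=(f_\ep,w_\ep)_\ep\to(f,w)=(u,g),
\]
which means that $u_\ep\stwo u$. Finally,
$\mathfrak a_\ep(u_\ep,u_\ep)=(f_\ep-u_\ep,u_\ep)_\ep\to(f-u,u)=\mathfrak a(u,u)$.
\end{proof}

\begin{Rem}\label{degenerate}
In \cite{CE} the homogenised problem is posed with $H_0^1(\Omega)$ in place of $W$. Since
$H_0^1(\Omega)$ is dense in $W$, any solution of that problem also solves (\ref{hom}). Hence
Theorem \ref{main} gives the conclusion of \cite[Theorem 3.1]{CE} whenever the problem posed
there has a solution, and in particular whenever $\Ah$ is positive definite.

Assumption (R) does not exclude a degenerate $\Ah$ (on this degeneracy see \cite{ZP05}), and
then the use of $W$ cannot be avoided. For example, the square grid
$F=(\R\times\Z)\cup(\Z\times\R)$ satisfies (R), because a rigid displacement has a constant
tangential component on each of the two links of $F_\#$. The field
$B=K_1\xi_{\tau\tau}\,\tau\odot\tau$ is solenoidal, and $A_1^{-1}B-\xi$ is orthogonal to $\Vsol$
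by (\ref{axial}). Hence $B=B_\xi$ and
$\Ah\xi:\xi=\frac12(k_1\xi_{11}^2+k_2\xi_{22}^2)$, where $k_1,k_2$ are the values of $K_1$ on
the horizontal and vertical links. Let $u_0=(\alpha(x_1)\beta(x_2),0)$ be non-zero and
compactly supported in $\Omega$, with $\alpha$ smooth and $\beta$ the indicator of an interval.
Put $f_\ep=u_0-k_1\partial_1^2u_0$ on the horizontal rods and $f_\ep=u_0$ elsewhere. The
two-scale limit $f$ equals $u_0-k_1\partial_1^2u_0$ on the horizontal link, which has
$\mu$-measure $1/4$, and $u_0$ elsewhere. Then $u=u_0$ solves (\ref{hom}), so
$u_\ep\wtwo u_0$, although $u_0\notin H^1(\Omega)$.
\end{Rem}

\end{document}
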